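# A short proof of the 3d/2 weak Lefschetz bound for complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij, Migliore, Miró-Roig and Nagel proved that, on an artinian complete intersection of four forms of degree $d$, multiplication by a general linear form is injective into every degree $t<\lfloor (3d+1)/2\rfloor$. We give a one-page proof: differentiate a syzygy with respect to the hyperplane, wedge the result with the syzygy, and compare degrees in the Koszul complex. The proof allows unequal degrees and any number $n\ge4$ of variables. A supplementary argument improves the four-variable bound by one for every even $d\ge 4$.

## 1. Results

Let $k$ be a field of characteristic zero and $R=k[x_1,\dots,x_n]$. Let $f_1,\dots,f_n$ be a regular sequence of forms of degrees $1\le d_1\le\dots\le d_n$, and put $A=R/(f_1,\dots,f_n)$. We say that *injectivity holds in degree $t$* if $\times L\colon A_{t-1}\to A_t$ is injective for a general linear form $L$. The algebra $A$ has the *weak Lefschetz property* (WLP) if all these maps have maximal rank.

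### Previous results

Harima, Migliore, Nagel and Watanabe proved the WLP for $n=3$, using the Grauert–Mülich theorem [6]. For $n\ge4$ and all $d_i=d\ge2$, injectivity was proved for $t\le d$ by Alzati and Re [1], and for $t<d+\lceil d/(n-1)\rceil$ by Beorchia and Miró-Roig [2]. The best known general range is due to Boij, Migliore, Miró-Roig and Nagel:

$$t<\left\lfloor \tfrac{3d+1}{2}\right\rfloor,\qquad\text{equivalently}\qquad 2t<3d. \tag{1}$$

For $n=4$ this is the main theorem of [3], Theorem 4.9 there. For $n\ge5$ it is the main theorem of their recent paper [4].

Both proofs study the general hyperplane section of a union of two smooth curves. They use Bertini's theorem, uniform position or monodromy, liaison, and the Socle Lemma of Huneke and Ulrich [7]. The proof in [3] also uses Davis's theorem and the Cayley–Bacharach theorem. The proof in [4] needs a separate case analysis for $2t=3d-1$.

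### What is new

**Theorem 1.** *Let $n\ge4$ and $d_4\ge2$. Then injectivity holds in every degree $t$ with*
$$2t<d_1+d_2+d_3 .$$

For equal degrees this is exactly (1), so Theorem 1 contains the main theorems of [3] and [4]. (For $d=1$, statement (1) only says that maps to or from the zero space have maximal rank.) The complete proof is Section 2. It uses only exactness of the Koszul complex of a regular sequence, unique factorization and Euler's formula. To my knowledge, the statement for unequal degrees is new.

Section 3 is not needed for Theorem 1. It takes the method one degree beyond (1) when $d$ is even.

**Theorem 2.** *Let $n=4$ and $d_1=\dots=d_4=d\ge3$. Then injectivity holds in every degree $t\le 3d/2$.*

For $d=4$ this gives a proof without liaison of the WLP for four quartics [3, Theorem 5.3]. For even $d\ge6$ it appears to be new.

Section 4 also recovers the results of [3] on cubics and on unequal degrees. One separate result of [3] is not reproved here: the WLP for four quintics [3, Corollary 5.4]. It needs injectivity in degree $8$, whereas (1) and our theorems stop at degree $7$.

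Two ingredients have precedents. Differentiating with respect to a moving linear space is the classical idea behind the Grauert–Mülich theorem and the Socle Lemma. The observation that a $2\times2$ minor of two syzygies of low degree must vanish appears in [4], where it is derived from the geometry of points.

## 2. Proof of Theorem 1

### The universal hyperplane

Introduce new variables $y_1,\dots,y_n$ and set
$$\lambda=x_1y_1+\dots+x_ny_n,\qquad T=R[y_1,\dots,y_n]/(\lambda).$$
This is a bigraded domain. The word *degree*, used alone, means degree in $x$.

The ring $T$ is a unique factorization domain. Indeed, $x_1$ is prime in $T$ because $x_2y_2+\dots+x_ny_n$ is irreducible, and $T[x_1^{-1}]=R[x_1^{-1},y_2,\dots,y_n]$. Nagata's criterion [5, Lemma 19.20] says that a noetherian domain is factorial if it becomes factorial after inverting a prime element.

Write $\partial_j=\partial/\partial y_j$ and
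$$D_{ij}=x_i\partial_j-x_j\partial_i .$$
These derivations kill $R$ and $\lambda$, so they act $R$-linearly on $T$. They raise the degree by one and lower the $y$-degree by one. On $T$ we have

$$x_iD_{jl}+x_jD_{li}+x_lD_{ij}=0, \tag{2}$$

$$\sum_j y_jD_{ij}h=m\,x_ih\qquad\text{for $h$ of $y$-degree $m$.} \tag{3}$$

Identity (2) follows by expanding. Identity (3) is Euler's formula together with $\lambda=0$.

### The Koszul complex

Let $(K,\delta)$ be the Koszul complex of $f_1,\dots,f_n$ over $T$. Thus $K_p=\bigwedge^pT^n$ and $\delta\varepsilon_i=f_i$, where the basis vector $\varepsilon_i$ has degree $d_i$ and $y$-degree $0$. The $D_{ij}$ act on $K$ coordinatewise and commute with $\delta$.

The Koszul complex of $f_1,\dots,f_n$ over $R[y]$ resolves $A[y]$. Hence the long exact homology sequence of $0\to R[y]\xrightarrow{\lambda}R[y]\to T\to0$ gives

$$H_1(K)_t\cong\ker\big(\lambda\colon A_{t-1}[y]\to A_t[y]\big),\qquad H_p(K)=0\quad(p\ge2). \tag{4}$$

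Specializing $y$ turns the matrix of $\lambda$ into the matrix of an arbitrary linear form. Since $k$ is infinite, injectivity holds in degree $t$ if and only if $H_1(K)_t=0$.

**Lemma.** *Let $t$ be the least degree in which injectivity fails. There are a cycle $g\in K_1$ of degree $t$ whose coordinates have no common factor, and elements $w_{ij}=-w_{ji}\in K_3$ of degree $2t+1$, not all zero, such that*
$$\delta w_{ij}=g\wedge D_{ij}g. \tag{5}$$
*If $2t+2<d_1+d_2+d_3+d_4$, then moreover*
$$x_iw_{jl}+x_jw_{li}+x_lw_{ij}=0\qquad\text{for all } i,j,l. \tag{6}$$

*Proof.* Choose a bihomogeneous cycle $g\in K_1$ of degree $t$ that is not a boundary. Divide it by the greatest common divisor of its coordinates. The result is again a bihomogeneous cycle and not a boundary, so it still has degree $t$ by minimality. Call it $g$, and let $m$ be its $y$-degree. Then $m>0$, because the part of $K$ of $y$-degree zero is the Koszul complex over $R$, which is acyclic.

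Suppose that $g\wedge D_{ij}g=0$ for all $i,j$. Then $D_{ij}g=c_{ij}g$ with $c_{ij}$ in the fraction field of $T$. The coordinates of $g$ have no common factor, so $c_{ij}\in T$. Since $D_{ij}g$ has $y$-degree $m-1$, this forces $D_{ij}g=0$. Now (3) gives $mx_ig=0$, which is impossible in characteristic zero.

So the elements $g\wedge D_{ij}g$ are not all zero. They have degree $2t+1$, and they are cycles because they are products of cycles. Since $H_2(K)=0$, we obtain (5).

By (2) and (5), the left side of (6) is a cycle of degree $2t+2$. It is a boundary because $H_3(K)=0$. But $K_4$ vanishes in degrees below $d_1+d_2+d_3+d_4$, which proves (6). ∎

### Conclusion of the proof

Let $t$ be as in the Lemma, and suppose that $2t+1\le d_1+d_2+d_3$. Every basis vector of $K_3$ has degree at least $d_1+d_2+d_3$, so the coordinates of the $w_{ij}$ lie in $k[y]$. Since $d_4\ge2$, relation (6) holds.

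Any three distinct variables $x_i,x_j,x_l$ are linearly independent over $k[y]$ in $T$, because a nonzero multiple of $\lambda$ involves all $n\ge4$ of the variables $x_1,\dots,x_n$. So (6) forces every $w_{ij}$ to vanish, contradicting the Lemma. ∎

## 3. One more degree: proof of Theorem 2

By Theorem 1, we need only exclude that $d=2e$ with $e\ge2$ and that injectivity first fails in degree $t=3e$. Suppose it does, and take $g$ and $w_{ij}$ from the Lemma. The coordinates of $g$ have degree $e$, and those of $w_{ij}$ have degree $1$. Relation (6) holds because $3d+2<4d$.

### Setup

Identify $K_1$ and $K_3$ with $T^4$ so that the wedge product $K_1\times K_3\to K_4\cong T$ is the dot product. Up to sign, the coordinates of $\delta w$ are then the $2\times2$ minors of the matrix with rows $w$ and $f=(f_1,\dots,f_4)$.

By (5), both $g\wedge w_{ij}$ and $D_{ij}g\wedge w_{ij}$ are cycles. Since $\delta$ is injective on $K_4$,
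$$g\cdot w_{ij}=0,\qquad D_{ij}g\cdot w_{ij}=0. \tag{7}$$

Apply (4) to the regular sequence $x_1,\dots,x_4$ in place of $f$. Its Koszul complex over $T$, which is self-dual, is exact in the middle. Therefore (6) implies
$$w_{ij}=x_iv_j-x_jv_i\qquad\text{with } v_1,\dots,v_4\in k[y]^4 \text{ not all zero.}$$

From now on we work over $F=k(y_1,\dots,y_4)$, in the localization
$$S=T\otimes_{k[y]}F=F[x_1,x_2,x_3].$$
This is the coordinate ring of the generic plane $H=\{\lambda=0\}\subset\mathbb P^3_F$. The $D_{ij}$ extend to $S$, the $f_i$ have no common zero on $H$, and the coordinates of $g$ still have no common factor. In particular, these coordinates span an $F$-space of dimension at least $2$. Hence
$$W=\{v\in F^4: g\cdot v=0\}$$
has dimension at most $2$.

### Step 1: all $v_j$ lie in $W$

By (7), $x_i(g\cdot v_j)=x_j(g\cdot v_i)$. So $g\cdot v_j=cx_j$ for all $j$, with $c\in S$ of degree $e-1\ge1$.

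Suppose $c\ne0$. Then $v_1,v_2,v_3$ are linearly independent. Complete them to a basis of $F^4$ by a vector $u$. The forms $c$ and $g\cdot u$ have a common zero $p\in H(\overline F)$, and then $g(p)=0$. By (5), each $w_{ij}(p)$ is a multiple of the nonzero vector $f(p)$. But the vectors $p_iv_j-p_jv_i$ with $i,j\le3$ span a two-dimensional space. This contradiction shows that $c=0$.

### Step 2: the $v_j$ span a one-dimensional space

Otherwise they span $W$ and $\dim W=2$. The ideal $\mathfrak a\subset S$ of the coordinates of $g$ is then generated by two coprime forms of degree $e$, so it is saturated.

Choose a nontrivial relation $\sum_{i\le3}b_iv_i=0$ over $F$, and put $\ell=\sum_{i\le3}b_ix_i\neq0$. Then $\sum_{i\le3}b_iw_{ij}=\ell v_j$ for every $j$. By (5), the coordinates of $\ell\,\delta v$ lie in $\mathfrak a$ for every $v\in W$.

As $v$ runs through a two-dimensional subspace of $F^4$, the minors of $(v,f)$ span all of $\langle f_1,\dots,f_4\rangle_F$. This is seen by taking two of the vectors $v$ as basis vectors. Thus $\ell f_i\in\mathfrak a$ for all $i$. Since the $f_i$ have no common zero and $\mathfrak a$ is saturated, we get $\ell\in\mathfrak a$. This contradicts $e\ge2$.

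### Step 3: the derivatives of a spanning vector lie in $W$

Let $v\in W$ span the space of Step 2, normalized so that one coordinate is $1$. We have $D_{ij}g\cdot v=0$ for all $i,j$. If $w_{ij}\ne0$, this follows from (7). If $w_{ij}=0$, it holds because $D_{ij}g$ is proportional to $g$, by (5).

Applying $D_{ij}$ to $g\cdot v=0$ now gives $x_i(g\cdot\partial_jv)=x_j(g\cdot\partial_iv)$. So $g\cdot\partial_jv=c'x_j$ for all $j$, with $c'\in S$ of degree $e-1\geq 1$. If $c'\ne0$, then $v,\partial_1v,\partial_2v,\partial_3v$ form a basis of $F^4$, and $c'$ divides every coordinate of $g$. This is impossible, so $c'=0$ and
$$U=\langle v,\partial_1v,\dots,\partial_4v\rangle_F\subset W .$$

### Step 4: a parameter count

Put $r=\dim U\in\{1,2\}$, and let $E\subset F$ be the field generated over $k$ by the coordinates of $v$. By the normalization of $v$, the vectors $\partial_jv$ span a space of dimension $r-1$. The Jacobian criterion gives $\operatorname{trdeg}_kE=r-1$.

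The space $U$ has a basis in $E^4$. If $r=1$, take $v$. If $r=2$, take $v$ and $dv/d\tau$, where $\tau\in E$ is transcendental over $k$; these span $U$ by the chain rule.

Choose a basis $u_1,\dots,u_{4-r}\in E^4$ of $U^\perp$, and write $g=\sum h_au_a$ with $h_a\in S$ of degree $e$. The forms $u_a\cdot f$ have degree $d$ and define a complete intersection $X\subset\mathbb P^3_E$ of dimension $r-1$. On $H$ they satisfy the nontrivial relation $\sum h_a(u_a\cdot f)=0$. Its coefficients have degree $e<d$, so these forms are not a regular sequence in $S$. Therefore $H$ contains a geometric irreducible component $C$ of $X$.

The component $C$ has dimension $r-1$ and is defined over $\overline E$. The linear forms vanishing on it form a space of dimension at most $4-r$, with a basis defined over $\overline E$. Since $\lambda=\sum y_ix_i$ is an $\overline F$-linear combination of this basis,
$$4=\operatorname{trdeg}_k k(y_1,\dots,y_4)\le(r-1)+(4-r)=3 .$$
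This contradiction proves Theorem 2. ∎

## 4. Consequences

The algebra $A$ is Gorenstein with socle degree $\sigma=\sum(d_i-1)$. The map $\times L\colon A_{t-1}\to A_t$ is dual to $\times L\colon A_{\sigma-t}\to A_{\sigma-t+1}$. So $A$ has the WLP as soon as injectivity holds for all $t$ with $2t\le\sigma+1$.

**Corollary 3** (cf. [3, Section 5]). *If $n=4$ and all $d_i=d\in\{2,3,4\}$, then $A$ has the WLP.*

*Proof.* We need injectivity for $t\le2d-2$. Theorem 1 gives it for $d=2,3$, and Theorem 2 gives it for $d=4$. ∎

The next statement is proved in [3] using the stability of the syzygy bundle and a restriction theorem for stable bundles of rank three.

**Corollary 4** ([3, Proposition 7.5]). *If $n=4$, then injectivity holds for $t<\lfloor(d_1+d_2+d_3+d_4)/3\rfloor$.*

*Proof.* If $t<d_4$, then $A$ agrees in degrees at most $t$ with $R/(f_1,f_2,f_3)$, on which a general linear form is a nonzerodivisor. If $t\ge d_4$, then $3t+3\le d_1+d_2+d_3+d_4$ gives $2t+3\le d_1+d_2+d_3$. In particular $d_4\ge2$, and Theorem 1 applies. ∎

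**Remark.** The setup of Section 2 and the first assertion of the Lemma need only $n\ge3$. Since some $w_{ij}$ is nonzero, they give injectivity whenever $2t+1<d_1+d_2+d_3$. For $n=3$ this is the range $2t\le\sigma+1$. So the same argument also reproves the theorem of [6] that every artinian complete intersection in three variables has the WLP.

## References

[1] A. Alzati and R. Re, *Complete intersections of quadrics and the weak Lefschetz property*, Collect. Math. 70 (2019), 283–294.

[2] V. Beorchia and R. M. Miró-Roig, *Weak Lefschetz property of equigenerated complete intersections. Applications*, arXiv:2503.17991.

[3] M. Boij, J. Migliore, R. M. Miró-Roig and U. Nagel, *On the weak Lefschetz property for height four equigenerated complete intersections*, Trans. Amer. Math. Soc. Ser. B 10 (2023), 1254–1286; arXiv:2212.09890.

[4] M. Boij, J. Migliore, R. M. Miró-Roig and U. Nagel, *Lefschetz properties of complete intersections and maximal variation of hyperplane sections*, arXiv:2610.25521.

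[5] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics 150, Springer, 1995.

[6] T. Harima, J. Migliore, U. Nagel and J. Watanabe, *The weak and strong Lefschetz properties for Artinian $K$-algebras*, J. Algebra 262 (2003), 99–126.

[7] C. Huneke and B. Ulrich, *General hyperplane sections of algebraic varieties*, J. Algebraic Geom. 2 (1993), 487–505.
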